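\documentclass[12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ex}{\operatorname{ex}}

\title[Induced supersaturation in hereditary classes]{Supersaturation of induced even cycles and theta graphs in every proper hereditary class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a graph $(c,t)$-sparse if the edge density between any two sets of at least $t$ vertices is at most $1-c$. Ding, Gao, Liu, Luan, and Sun asked whether every such graph with $n$ vertices and $Ct^{1-1/\ell}n^{1+1/\ell}$ edges has $\Omega(t^{2\ell-2}n^2)$ induced cycles of length $2\ell$. We give a positive answer, for all $c>0$ and all $\ell$, in every proper hereditary class of graphs. This covers bipartite graphs and, more generally, graphs of bounded clique number. The same theorem gives the optimal number of induced theta graphs. Without any hereditary assumption, we prove these bounds for $1-c=O(1/\ell)$, and we compare induced copies with homomorphisms for every fixed graph and every $c>0$.
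\end{abstract}

\maketitle

\section{Introduction}

Let $\ex(n,H)$ denote the largest size of an $n$-vertex graph with no subgraph isomorphic to $H$. Among the basic bipartite instances are the theta graphs $\theta_{\ell,m}$, which consist of $m$ internally disjoint paths of length $\ell$ with common ends; thus $\theta_{\ell,2}=C_{2\ell}$. Bondy and Simonovits \cite{BS} for $m=2$, and Faudree and Simonovits \cite{FS} in general, showed that $\ex(n,\theta_{\ell,m})=O(n^{1+1/\ell})$. The exponent is correct for $\ell\in\{2,3,5\}$ (see \cite{Wenger}), and for every $\ell$ once $m$ is large \cite{Conlon}.

To force an induced copy one must also keep the host graph away from complete and complete bipartite graphs. Following Loh, Tait, Timmons, and Zhou \cite{LTTZ}, this can be done by excluding a second graph as a subgraph. In $K_{s,s}$-free hosts, $O_s(n^{1+1/\ell})$ edges force an induced $C_{2\ell}$, by work of Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST}, and an induced $\theta_{\ell,m}$, by work of Dong, Gao, Li, and Liu \cite{DGLL}. Fox, Nenadov, and Pham \cite{FNP} proposed a more flexible condition. For $0<c<1$ and $t\ge1$, a graph is \emph{$(c,t)$-sparse} if any two vertex sets $A,B$ of size at least $t$, possibly overlapping, have at most $(1-c)|A||B|$ adjacent pairs in $A\times B$. Ding, Gao, Liu, Luan, and Sun \cite{Ding} proved that a $(c,t)$-sparse graph with $Ct^{1-1/\ell}n^{1+1/\ell}$ edges has an induced $C_{2\ell}$, where $C=C(c,\ell)$.

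In the non-induced setting, far more than one copy appears above the threshold. A graph of average degree $d\ge Cn^{1/\ell}$ has $\Omega(d^{m\ell}n^{2-m})$ copies of $\theta_{\ell,m}$, which matches the random graph. This is due to Simonovits for cycles (see \cite{ES,JY}), and a stronger form for theta graphs was proved by Corsten and Tran \cite{CT}. Ding et al.\ asked for an induced counterpart.

\begin{problem}[\cite{Ding}]\label{prob}
Given $c$ and $\ell$, are there $C,C'>0$ for which every $(c,t)$-sparse graph with $n$ vertices and at least $Ct^{1-1/\ell}n^{1+1/\ell}$ edges has at least $C't^{2\ell-2}n^2$ induced copies of $C_{2\ell}$?
\end{problem}

The case $\ell=2$ is contained in \cite{FNP}, and almost-regular $K_{s,s}$-free hosts were treated in \cite{DGLL}. The closest result to ours is due to D\v{z}avoronok, Gabsdil, Mylet, Popa, and Shao \cite{DGMPS}. They obtained $\Omega(d^{2\ell})$ induced cycles when $c\ge1-1/(32\ell^2)$, a range in which one can take a union bound over all chords. They also raised the possibility that the answer changes once $c$ is small. We show that it does not change in any proper hereditary class.

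\begin{theorem}\label{thm:main}
Let $\ell,m\ge2$ be integers, let $0<c<1$, and let $F$ be a graph. There are $C,C'>0$ with the following property. Let $\Gamma$ be a $(c,t)$-sparse graph with $n$ vertices, at least $Ct^{1-1/\ell}n^{1+1/\ell}$ edges and average degree $d$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gamma$ has no induced copy of $F$, or
\item $c\ge 1-1/(4m^2\ell)$.
\end{enumerate}
Then $\Gamma$ has at least $C'd^{m\ell}n^{2-m}$ induced copies of $\theta_{\ell,m}$.
\end{theorem}

When $F$ is bipartite, excluding it improves $(c,t)$-sparseness to $(1-\varepsilon,O(t))$-sparseness \cite[Lemma 3.1]{Ding}, and so for cycles this case of (i) follows from \cite{DGMPS}. No such reduction is available for any other $F$. Indeed, a random bipartite graph of density $1/2$ avoids $F$ and is $(1/3,O(\log n))$-sparse, but it has dense pairs of linear size. In such hosts most cycles can have chords.

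Theorem~\ref{thm:main} does not settle Problem~\ref{prob} in full, as small $c$ is covered only under (i). It does show that any sequence of counterexamples must eventually contain every fixed graph as an induced subgraph. Applied to a maximum cut, it also gives, for every $c$ and every host in Problem~\ref{prob}, $\Omega(d^{2\ell})$ cycles of length $2\ell$ in which no chord joins vertices at odd distance.

Random bipartite graphs show that the count in Theorem~\ref{thm:main} has the right order. The number of edges is optimal in both $n$ and $t$ whenever $\ell\ge3$ and $\ex(n,\theta_{\ell,m})=\Omega(n^{1+1/\ell})$. To see this, take a bipartite $\theta_{\ell,m}$-free graph of extremal order of size and replace each vertex by $\Theta(t)$ twins. This creates no induced $\theta_{\ell,m}$, because $\theta_{\ell,m}$ has no twins.

Our basic lemma also gives an inequality for arbitrary patterns and arbitrary $c$, with no hereditary assumption.

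\begin{theorem}\label{thm:general}
Let $H$ be a graph with $q$ non-edges and let $0<c<1$. There is $K>0$ such that, for every subgraph $G$ of a $(c,t)$-sparse graph $\Gamma$, at least
\[
(c/2)^q\hom(H,G)-Kt\sum_{v\in V(H)}\hom(H-v,G)
\]
homomorphisms from $H$ to $G$ are induced embeddings in $\Gamma$.
\end{theorem}

Fox, Nenadov, and Pham \cite{FNP} showed that $Ct^{1/r}n^{2-1/r}$ edges force an induced copy of any bipartite $H$ whose degrees on one side are at most $r$. Their optimal count requires a vertex of $H$ that is complete to the other side. Theorem~\ref{thm:general} supplies the count for the weakly norming graphs of Hatami \cite{Hatami}, which include all hypercubes.

\begin{corollary}\label{cor:norming}
Let $H$ be weakly norming with maximum degree $r$ and let $0<c<1$. There are $C,C'>0$ such that, if $\Gamma$ is $(c,t)$-sparse and $G\subseteq\Gamma$ has $n$ vertices and $pn^2/2$ edges with $p\ge C(t/n)^{1/r}$, then $G$ has at least $C'p^{e(H)}n^{v(H)}$ copies of $H$ that are induced in $\Gamma$.
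\end{corollary}

\subsection*{Proof overview.}
We construct a random homomorphism from $\theta_{\ell,m}$ that is induced with probability bounded away from zero, and that takes each value with small probability. The underlying shape goes back to Faudree and Simonovits \cite{FS}. We find it using the admissible paths of Conlon, Janzer, and Lee \cite{CJL}, in the induced form used by Ding et al.\ \cite{Ding}. For some $k<\ell$ there are many paths of length $k+1$ that share their ends with many others, while none of their subpaths does. We run a random walk between the last two levels of those paths that start at a common root, and then return to the root. The case $k=1$ needs a separate construction, as it does in \cite{Ding}.

Chords come in three kinds, and each is handled differently. A chord from one of the first $k-1$ levels to a different level is unlikely, simply because the host has too few edges. Chords inside the random walk may be likely, but we can avoid them one vertex at a time, paying a constant factor for each (Lemma~\ref{lem:extend}). The remaining chords join two return paths at the same level. These cannot be treated one at a time, since a single vertex may determine its whole return path. Here we use R\"odl's theorem to pass to a constant proportion of the return paths, within which all such chords become unlikely at once (Lemma~\ref{lem:glue}).

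Section~\ref{sec:chords} develops these tools, and Section~\ref{sec:build} applies them when the maximum degree is under control. All losses there are polynomial in the ratio of maximum to average degree. This lets us remove the degree assumption in Section~\ref{sec:main}.

\subsection*{Notation}
The numbers of vertices and edges of $G$ are $v(G)$ and $e(G)$, and $\hom(H,G)$ counts the adjacency-preserving maps from $H$ to $G$. We write $N(x)$ for the neighbourhood of $x$ in $G$, and $N(x,y)=N(x)\cap N(y)$. Two vertices \emph{clash} if they are equal or adjacent in $\Gamma$. For $G\subseteq\Gamma$, a homomorphism from $H$ to $G$ is an \emph{induced embedding} if no two distinct non-adjacent vertices of $H$ have clashing images. All probability spaces are finite, with rational probabilities. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $c$, $F$ and the size of the configuration being embedded, but on none of $n,t,\lambda,\Delta,M$.

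\section{Avoiding Chords}\label{sec:chords}

In this section and the next, $t$ is a positive integer and $\Gamma$ satisfies the following form of sparseness:
\begin{equation}\label{eq:sparse}
\text{if $|A|=|B|=t$, then at most $(1-c)t^2$ pairs in $A\times B$ clash.}
\end{equation}
At most $t$ pairs in $A\times B$ consist of equal vertices. Hence a $(c+\gamma,t_0)$-sparse graph satisfies \eqref{eq:sparse} for every integer $t\ge\max(t_0,1/\gamma)$.

A random vertex $X$ is \emph{$\lambda$-free over} a random variable $Y$ if
\[
\PP(X\in\cL(Y))\le\lambda
\]
for every rule $\cL$ that assigns a list of at most $t$ vertices to each value of $Y$. A sequence $X_1,\dots,X_s$ is $\lambda$-free over $Y$ if each $X_i$ is $\lambda$-free over $(Y,X_1,\dots,X_{i-1})$. We use the following immediate facts without further comment.
\begin{itemize}
\item If $\PP(X=x\mid Y)\le\lambda/t$ always holds, then $X$ is $\lambda$-free over $Y$.
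\item If $X$ is $\lambda$-free over $Y$, then it is $\lambda$-free over any function of $Y$. It is also $\lambda$-free over $(Y,W)$ whenever $X$ and $W$ are conditionally independent given $Y$.
\item Replacing $\PP$ by a probability measure $\PP'\le D\cdot\PP$ multiplies $\lambda$ by at most $D$.
\end{itemize}

The next lemma combines the removal of heavy vertices from \cite{DGMPS} with the successive removal of neighbourhoods from \cite{FNP}.

\begin{lemma}\label{lem:extend}
Let $X$ be a random vertex that is conditionally independent of $W$ given $Y$. Let the event $E$ and the vertices $Z_1,\dots,Z_s$ be determined by $W$. If $X$ is $\lambda$-free over $Y$, and so is the sequence $Z_1,\dots,Z_s$, then
\[
\PP(E\text{ holds and $X$ clashes with no $Z_i$})\ge c^s\,\PP(E)-O(\lambda).
\]
\end{lemma}

\begin{proof}
First let $\mu$ be any nonzero measure on $V=V(\Gamma)$ with atoms at most $\mu(V)/t$. Call $z$ \emph{exceptional} for $\mu$ if the vertices clashing with $z$ have measure greater than $(1-c)\mu(V)$. Since $\mu/\mu(V)$ is a convex combination of uniform distributions on $t$-sets, \eqref{eq:sparse} shows that fewer than $t$ vertices are exceptional.

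Now consider the law of $X$ given $Y$. Remove its atoms of mass greater than $c^s/(2t)$, and let $\mu_0$ be what remains. At most $2t/c^s$ atoms are removed, so their total mass $\alpha=\alpha(Y)$ satisfies $\EE\alpha\le\lceil2/c^s\rceil\lambda$. Obtain $\mu_i$ from $\mu_{i-1}$ by removing the vertices that clash with $Z_i$. If $\mu_{i-1}(V)\ge c^s/2$, let $\cL_i$ be the set of exceptional vertices for $\mu_{i-1}$, and otherwise let $\cL_i=\emptyset$. Then $|\cL_i|<t$, and $\cL_i$ is determined by $(Y,Z_1,\dots,Z_{i-1})$.

Outside an event of probability at most $2\EE\alpha+s\lambda$, we have $\alpha\le1/2$ and $Z_i\notin\cL_i$ for all $i$. Induction then gives $\mu_i(V)\ge c^i(1-\alpha)$ for all $i\le s$. By conditional independence, the probability in the statement is at least
\[
\EE[1_E\,\mu_s(V)]\ge c^s\,\PP(E)-3\EE\alpha-s\lambda.\qedhere
\]
\end{proof}

This is already enough for the results about general patterns.

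\begin{proof}[Proof of Theorem~\ref{thm:general}]
The graph $\Gamma$ satisfies \eqref{eq:sparse} with parameters $c/2$ and $t'=\lceil 2t/c\rceil$. We may assume that $\hom(H,G)>0$. Let $\phi$ be a uniformly random homomorphism. Each $\phi(v)$ is $\lambda$-free over $\phi|_{H-v}$, where
\[
\lambda=t'\sum_{w\in V(H)}\frac{\hom(H-w,G)}{\hom(H,G)}.
\]
Order $V(H)$, and apply Lemma~\ref{lem:extend} to each $v$ in turn. Take $X=\phi(v)$ and $W=\phi|_{H-v}$, let $Y$ record the images of all neighbours of $v$, and let the $Z_i$ be the images of its earlier non-neighbours. The event $E$ is that no two non-adjacent earlier vertices have clashing images. It follows that $\phi$ is an induced embedding with probability at least $(c/2)^q-O(\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norming}]
Put $\rho(J)=\hom(J,G)/n^{v(J)}$. A weakly norming graph satisfies $\rho(J)\le\rho(H)^{e(J)/e(H)}$ for every subgraph $J$ of $H$ \cite{Hatami}. Taking $J=K_2$ gives $\rho(H)\ge p^{e(H)}$. Taking $J=H-v$ then gives $t\hom(H-v,G)/\hom(H,G)\le t/(np^r)\le C^{-r}$. Now apply Theorem~\ref{thm:general}.
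\end{proof}

We next apply Lemma~\ref{lem:extend} to random walks. Let $\cB$ be a graph without isolated vertices. We call its vertices \emph{states}, and suppose that each has a \emph{label} in $V(\Gamma)$. For a tree $S$, the \emph{random walk on $\cB$ indexed by $S$} is the following random homomorphism $(\sigma_w)_{w\in V(S)}$. Send one edge of $S$ to a uniformly random oriented edge of $\cB$. Then move outwards, sending each new vertex to a uniformly random neighbour of the state of its predecessor. An outcome has probability
\[
\frac1{2e(\cB)}\prod_{w\in V(S)}\deg_{\cB}(\sigma_w)^{1-\deg_S(w)},
\]
which does not depend on the first edge. Hence, given any one state $\sigma_w$, the others can be generated outwards from $w$. When $\cB$ is bipartite, we also allow conditioning on which side of $S$ goes to which side of $\cB$. This preserves the last property.

\begin{lemma}\label{lem:tree}
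Suppose that, for every state, no label occurs on more than a $\lambda/t$ proportion of its neighbours. Then, with probability at least $c^{v(S)^2}-O(\lambda)$, no two non-adjacent vertices of $S$ receive clashing labels.
\end{lemma}

\begin{proof}
Order $V(S)$ so that each vertex $w$ after the first has exactly one earlier neighbour $w^-$. Apply Lemma~\ref{lem:extend} to each $w$ in turn, with $X$ the label of $\sigma_w$, with $Y=\sigma_{w^-}$, and with $W$ the earlier states. The $Z_i$ are the labels at the earlier vertices other than $w^-$, listed by increasing distance from $w^-$. Generating the walk outwards from $w^-$ verifies all the hypotheses.
\end{proof}

The hereditary assumption enters through the following theorem.

\begin{theorem}[R\"odl \cite{Rodl}]\label{thm:rodl}
For every graph $F$ and every $\varepsilon>0$ there is $\delta>0$ such that each $N$-vertex graph with no induced $F$ has an induced subgraph on at least $\delta N$ vertices whose edge density is at most $\varepsilon$ or at least $1-\varepsilon$.
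\end{theorem}

\begin{lemma}\label{lem:rodl}
For all $F$, $b$ and $\varepsilon>0$ there is $\delta>0$ such that the following holds. Suppose that $\Gamma$ has no induced $F$, and let $R_1,\dots,R_b$ be random vertices on a space $(\Omega,\PP)$. Then there is a probability measure $\PP'\le\PP/\delta$ such that, for each $i$, two independent $\PP'$-samples of $R_i$ clash with probability at most $\varepsilon$ or at least $1-\varepsilon$.
\end{lemma}

\begin{proof}
Let $b=1$. By splitting atoms, we may assume that $\PP$ is uniform and that $|\Omega|$ is as large as we wish. Join two points of $\Omega$ if their values of $R_1$ clash. Form $F'$ by attaching two leaves to each vertex of $F$. No two vertices of $F'$ have the same closed neighbourhood, so an induced $F'$ on $\Omega$ would use distinct values of $R_1$ and give an induced $F$ in $\Gamma$. We can therefore apply Theorem~\ref{thm:rodl} with $F'$ and $\varepsilon/2$, and take $\PP'$ uniform on the resulting set. For large $|\Omega|$, two samples from this set coincide with probability at most $\varepsilon/2$.

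For $b>1$, let $\delta_1$ be the constant for one vertex and $\varepsilon$. First treat $R_1,\dots,R_{b-1}$ by induction, with $\varepsilon\delta_1^2$ in place of $\varepsilon$, and then treat $R_b$. The second step multiplies the probability of any event about two samples by at most $\delta_1^{-2}$.
\end{proof}

The last lemma of this section will join the $m$ paths of a theta graph.

\begin{lemma}\label{lem:glue}
Consider an experiment that produces a random variable $Y$ and vertices $X_1,\dots,X_s,R_1,\dots,R_b$, where $s\ge1$. Suppose that the sequence $X_1,\dots,X_s$ is $\lambda$-free over $Y$, and that each $R_i$ on its own is $\lambda$-free over $Y$. Let $E$ be an event of probability at least $\eta_0>0$. Assume that $b=0$ or that $\Gamma$ has no induced $F$.

Sample $Y$, and then take $m\ge2$ copies of the experiment that are conditionally independent given $Y$. With probability at least $\eta-O(\lambda)$, all of the following hold:
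\begin{enumerate}[label=\textup{(\alph*)}]
\item every copy satisfies $E$;
\item $X_i^a$ and $X_j^{a'}$ do not clash, for all $i,j$ and all distinct copies $a,a'$;
\item $R_i^a$ and $R_i^{a'}$ do not clash, for all $i$ and all distinct copies $a,a'$.
\end{enumerate}
Here $\eta>0$ and the implicit constant depend only on $c,F,m,s,b,\eta_0$.
\end{lemma}

\begin{proof}
Put $\eta_1=c^{m^2s^2}$ and $\varepsilon=\eta_1/(2m^2(b+1))\le c/2$. Let $\delta$ come from Lemma~\ref{lem:rodl}, with $\delta=1$ if $b=0$. We change the measure in three steps. First condition on $\PP(E\mid Y)\ge\eta_0/2$, an event of probability at least $\eta_0/2$. Next, for each remaining value of $Y$, condition the rest of the experiment on $E$. Finally, for each such value, apply Lemma~\ref{lem:rodl} to this conditional law.

The new measure $\PP'$ is at most $D=4/(\eta_0^2\delta)$ times the old one, and its version with $m$ copies is at most $D^m$ times the old one. It is therefore enough to prove the conclusion under $\PP'$. There (a) always holds, and the freeness assumptions hold with $D\lambda$.

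For (b), go through the copies in order, and through the vertices $X_j^a$ of each copy in order. Apply Lemma~\ref{lem:extend} to $X_j^a$, conditioning on $(Y,X_1^a,\dots,X_{j-1}^a)$ and taking as the $Z_i$ all the vertices $X_i^{a'}$ with $a'<a$. These form a $D\lambda$-free sequence because the copies are conditionally independent. So (b) has probability at least $\eta_1-O(\lambda)$. The main term does not depend on $\delta$, which is why $\varepsilon$ could be fixed first.

For (c), let $E_i$ be the event that $Y$ takes a value for which $R_i^1$ and $R_i^2$ clash with conditional probability at least $1-\varepsilon$. Lemma~\ref{lem:extend}, with $X=R_i^2$ and $Z_1=R_i^1$, gives
\[
\varepsilon\,\PP'(E_i)\ge c\,\PP'(E_i)-O(\lambda).
\]
Thus $\PP'(E_i)=O(\lambda)$, and each pair in (c) clashes with probability at most $\varepsilon+O(\lambda)$. There are at most $m^2b$ such pairs, so (a)--(c) hold together with probability at least $\eta_1/2-O(\lambda)$.
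\end{proof}

\section{Building Theta Graphs from Critical Paths}\label{sec:build}

Fix $\ell,m\ge2$, write $\theta=\theta_{\ell,m}$, and put $\kappa=m\ell(\ell+3)^\ell$. In this section we prove the following version of the main theorem.

\begin{proposition}\label{prop:local}
For all $c$ and $F$ there is $M_0$ such that the following holds for $M\ge M_0$. Let $\Gamma$ satisfy \eqref{eq:sparse}, and suppose that $\Gamma$ has no induced $F$ or that $c\ge1-1/(2m^2\ell)$. Let $\Gamma$ have at most $n$ vertices and maximum degree at most $\Delta$. If $G\subseteq\Gamma$ and
\[
e(G)\ge n\Delta/M,\qquad \Delta^\ell\ge M^\kappa t^{\ell-1}n,
\]
then $G$ has at least $M^{-\kappa}N_0$ copies of $\theta$ that are induced in $\Gamma$, where $N_0=n\Delta^\ell t^{(m-1)(\ell-1)}$.
\end{proposition}

We keep these hypotheses throughout the section, with $M$ sufficiently large. Set $L_i=M^{(\ell+3)^i}$. Since $e(G)\le n^2$, we have $\Delta\le Mn$. Hence $(\Delta/t)^{\ell-1}\ge M^{\kappa-1}$, and so $\Delta\ge L_\ell t$.

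From now on, a \emph{path} is a path of $G$ that is induced in $\Gamma$, listed from one end to the other. All paths of length one are \emph{light}. A path of length $i\ge2$ is \emph{admissible} if all its proper subpaths of positive length are light. An admissible path is \emph{light} if at most $L_it^{i-1}$ admissible paths of length $i$ have the same first and last vertex, and it is \emph{critical} otherwise.

\begin{lemma}\label{lem:critical}
For some $1\le k\le\ell-1$, there are at least $n\Delta^{k+1}/L_1$ critical paths of length $k+1$.
\end{lemma}

\begin{proof}
Deleting vertices of small degree from $G$ leaves a subgraph with minimum degree at least $\Delta/(2M)$ and at least $n\Delta/(2M)$ edges. Run the random walk of length $\ell$ on it, with each vertex as its own label. By Lemma~\ref{lem:tree} with $\lambda=2Mt/\Delta$, this walk is a path with probability $\Omega(1)$. Each outcome has probability at most $(2M)^\ell/(n\Delta^\ell)$. So there are at least $n\Delta^\ell/M^{\ell+1}$ paths of length $\ell$.

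At most $n^2L_\ell t^{\ell-1}\le n\Delta^\ell/M^{\ell+2}$ of them are light. Each of the others contains a critical subpath, namely a shortest subpath that is not light. There are at most $\ell^2$ choices for its length $k+1$ and its position, and it extends in at most $\Delta^{\ell-k-1}$ ways. The lemma follows since $L_1\ge2\ell^2M^{\ell+1}$.
\end{proof}

Fix such a $k$, and write $L=L_k$ and $T=L_{k+1}=L^{\ell+3}$. We shall use the following facts.
\begin{itemize}
\item There are at least $n\Delta^{k+1}/L$ critical paths of length $k+1$. Any two vertices joined by one of them are joined by more than $Tt^k$.
\item For $1\le i\le k$, at most $Lt^{i-1}$ light paths of length $i$ have given ends.
\item $\Delta\ge Tt$, and each vertex clashes with at most $2\Delta$ vertices.
\end{itemize}

\begin{lemma}\label{lem:long}
If $k\ge2$, then there are $\Omega(N_0/L^{m\ell})$ induced embeddings of $\theta$ in $G$.
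\end{lemma}

\begin{proof}
Define a bipartite graph $\cB$ as follows. Each critical path of length $k+1$, running from $r$ to $v$, gives an edge between two states. One is the \emph{lower state} $Q$, the path with $v$ removed. The other is the \emph{upper state} $(r,v)$. Write $Q(0),\dots,Q(k)$ for the vertices of $Q$. The labels of these two states are $Q(k)$ and $v$.

There are at most $n\Delta^k$ lower states and at most $e(\cB)/(Tt^k)$ upper states. Repeatedly delete lower states of degree less than $\Delta/(4L)$ and upper states of degree less than $Tt^k/4$. At most half of the edges are lost, so the remaining graph, still called $\cB$, has at least $n\Delta^{k+1}/(2L)$ edges.

Let $S$ be the tree formed by $m$ legs of length $\ell-k$ with a common centre, and call the far ends of the legs \emph{feet}. Run the random walk on $\cB$ indexed by $S$, with the feet sent to lower states $Q_1,\dots,Q_m$. All its states have the same first vertex $r$, the \emph{root}. Following $Q_a$ and then the labels along leg $a$ gives a walk of length $\ell$ in $G$ from $r$ to the label of the centre. These $m$ walks define a random homomorphism $\phi$ from $\theta$ to $G$. We give the position of $Q_a(i)$ \emph{level} $i$. The vertices of $S$ have level $k$ or $k+1$, according as their states are lower or upper.

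Put $\lambda=4L^2/T$. For $1\le i\le k$ we have the following estimates.
\begin{enumerate}[label=(E\arabic*)]
\item A step from a lower state reaches a given label with probability at most $4L/\Delta\le\lambda/t$.
\item A step from an upper state reaches a state $Q$ with a given initial segment of length $i$ with probability at most $4L/(Tt^i)$. It reaches a state with a given $Q(i)$ with probability at most $\lambda/t$.
\item If $Q$ is the state at a fixed vertex of $S$ of level $k$, then $(Q(0),Q(i))$ takes a given value with probability at most $2L^2t^{i-1}/(n\Delta^i)$.
\end{enumerate}
For (E2), the part of a critical path after its $i$-th vertex is light and has given ends, so there are at most $Lt^{k-i}$ choices for it. Given $Q(i)$, there are at most $Lt^{i-1}$ choices for the initial segment. For (E3), each value of $Q$ has probability at most $\Delta/e(\cB)\le2L/(n\Delta^k)$, and at most $Lt^{i-1}\Delta^{k-i}$ values are relevant.

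\smallskip
\emph{Step 1: each outcome is unlikely.} Fix a homomorphism $\psi$ from $\theta$ to $G$, and generate the walk outwards from the first foot. The state $Q_1$ agrees with $\psi$ with probability at most $2L/(n\Delta^k)$. Given the earlier states, an upper state agrees with probability at most $4L/\Delta\le1/t$. Another foot agrees with probability at most $t^{-k}$, and any other lower state has the right label with probability at most $1/t$. The first two legs contain $\ell-k$ vertices of level $k+1$. Apart from these and $Q_1$, the graph $\theta$ has $(m-1)(\ell-1)$ vertices. Hence
\begin{equation}\label{eq:weight}
\PP(\phi=\psi)\le\frac{2L}{n\Delta^k}\left(\frac{4L}{\Delta}\right)^{\ell-k}t^{-(m-1)(\ell-1)}\le\frac{(4L)^{\ell}}{N_0}.
\end{equation}
It remains to show that $\phi$ is an induced embedding with probability $\Omega(1)$.

\smallskip
\emph{Step 2: chords between different levels.} Consider two non-adjacent positions of $\theta$ with levels $i<j$, where $i\le k-1$, and let $z,z'$ be their images. If $i=0$, then $j\ge2$; this is where we use $k\ge2$. In that case $z'$ is the $j$-th vertex of a path from $r=z$, so there is no clash.

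Now let $z=Q_a(i)$ with $i\ge1$, and let $w_a$ be the neighbour of foot $a$ in $S$. If the second position lies on $Q_a$ or is $w_a$, then both vertices lie on one critical path, and again there is no clash. Otherwise $z'$ is determined by the states away from foot $a$. Given those states, $Q_a$ is a uniformly random neighbour of $\sigma_{w_a}$, so (E2) applies to it.

Suppose that $j\le k$. There are at most $2n\Delta^{i+1}$ ways to choose a path of length $i$ and a vertex clashing with its last vertex. By (E3) and (E2), the probability of a clash is at most
\[
2n\Delta^{i+1}\cdot\frac{2L^2t^{j-1}}{n\Delta^j}\cdot\frac{4L}{Tt^i}
=\frac{16L^3}{T}\left(\frac t\Delta\right)^{j-i-1}.
\]
Suppose instead that $j=k+1$. The second position is a vertex of $S$ other than $w_a$, so its neighbour in the direction of foot $a$ is not that foot. Let $u$ be the label at this neighbour. There are at most $2n\Delta^{i+2}$ choices for the path of length $i$, for $z'$ and for $u$. By (E3), (E1) and (E2), the probability of a clash is at most
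\[
2n\Delta^{i+2}\cdot\frac{2L^2t^{k-1}}{n\Delta^k}\cdot\frac{4L}\Delta\cdot\frac{4L}{Tt^i}
=\frac{64L^4}{T}\left(\frac t\Delta\right)^{k-1-i}.
\]
So the probability that any pair in this step clashes is $O(L^4/T)=O(1/M)$.

\smallskip
\emph{Step 3: the remaining chords.} We are left with pairs of non-adjacent vertices of $S$, and with pairs $Q_a(i),Q_{a'}(i)$ for $a\ne a'$ and $1\le i\le k-1$. We show that, with probability $\Omega(1)$, none of them clashes.

Suppose first that $\Gamma$ has no induced $F$. Let $Y$ be the state at the centre. Given $Y$, the legs are independent copies of one experiment. Let $X_1,\dots,X_{\ell-k}$ be the labels along a leg, read outwards, and let $R_i=Q(i)$ for $1\le i\le k-1$, where $Q$ is the state at its foot. By (E1) and (E2), these satisfy the freeness assumptions of Lemma~\ref{lem:glue}. Let $E$ be the event that no two non-adjacent vertices of the leg, including the centre, have clashing labels. Lemma~\ref{lem:tree} gives $\PP(E)=\Omega(1)$, and Lemma~\ref{lem:glue} gives the claim.

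Suppose now that $c\ge1-1/(2m^2\ell)$. Let $E$ be the event that no two non-adjacent vertices of $S$, neither of them a foot, have clashing labels. Again $\PP(E)=\Omega(1)$ by Lemma~\ref{lem:tree}. At most $m^2\ell$ pairs remain. Each consists of a vertex $X=Q_a(i)$ with $1\le i\le k$ and a vertex $Z_1$ that comes from a state at neither foot $a$ nor $w_a$. Generating the walk from $w_a$ shows that both are $\lambda$-free over $\sigma_{w_a}$. Apply Lemma~\ref{lem:extend} with $Y=\sigma_{w_a}$ and with $W$ the states away from foot $a$. It shows that $E$ holds and this pair clashes with probability at most $(1-c)\PP(E)+O(\lambda)$. Summing over the pairs leaves probability at least $\PP(E)/2-O(\lambda)$.

Steps 2 and 3 show that $\phi$ is an induced embedding with probability $\Omega(1)$, and \eqref{eq:weight} completes the proof.
\end{proof}

If $k=1$, the root would be adjacent to every vertex of level $k$. We instead place every second vertex of $\theta$ in the neighbourhood of an auxiliary vertex $u$, which is then discarded.

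\begin{lemma}\label{lem:short}
If $k=1$, then there are $\Omega(N_0/L^{m\ell})$ induced embeddings of $\theta$ in $G$.
\end{lemma}

\begin{proof}
Let $J$ be the graph on the ordered pairs $(u,x)$ with $ux\in E(G)$, in which $(u,x)$ is joined to $(u,x')$ when $xux'$ is critical. In that case $x$ and $x'$ do not clash, and $|N(x,x')|>Tt$. The graph $J$ has at most $n\Delta$ vertices and at least $n\Delta^2/(2L)$ edges. After deleting vertices of small degree, we may assume that it has minimum degree at least $\Delta/(4L)$ and at least $n\Delta^2/(4L)$ edges. In particular, $v(J)\ge n\Delta/(2L)$.

Put $h=\lfloor\ell/2\rfloor$. The first random choice depends on the parity of $\ell$.
\begin{itemize}
\item If $\ell$ is even, choose $(u,x_0)\in V(J)$ uniformly, and put $U=(u,x_0)$.
\item If $\ell$ is odd, let $\cD$ be the set of quadruples $(u,y,x,x')$ with $(u,x),(u,x')\in V(J)$ and $y\in N(x,x')$. Then $|\cD|\ge n\Delta^2Tt/(2L)$. Choose $(u,y_0,x_0,x')\in\cD$ uniformly, forget $x'$, and put $U=(u,y_0)$.
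\end{itemize}
Next take $h$ steps $(u,x_1),\dots,(u,x_h)$ of the simple random walk on $J$ from $(u,x_0)$. Finally, choose $y_i\in N(x_{i-1},x_i)$ uniformly and independently for $1\le i\le h$. This gives a walk of length $\ell$ in $G$,
\[
P=(y_0)\,x_0\,y_1\,x_1\cdots y_h\,x_h,
\]
where $y_0$ is present only for odd $\ell$. Call $(y_0),x_0,\dots,x_h$ the \emph{skeleton}.

\smallskip
\emph{Step 1: freeness.} Put $\lambda=(4L)^{h+1}/T=O(1/M)$. We claim that each skeleton vertex is $\lambda$-free over $u$ and the rest of the skeleton.

For even $\ell$, the vertex $x_0$ is $(2L/T)$-free over $u$, since $nt/v(J)\le2L/T$. For odd $\ell$, at most $n\Delta^2t$ members of $\cD$ have $x\in\cL(u,y)$, as we see by choosing $u,x',y,x$ in this order. Likewise at most $n\Delta^2t$ have $y\in\cL(u,x)$, by choosing $u,x,x',y$. So $x_0$ is $(2L/T)$-free over $(u,y_0)$, and $y_0$ is $(2L/T)$-free over $(u,x_0)$.

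The law of $u$ and the skeleton is at most $(4L)^h$ times the law in which $x_1,\dots,x_h$ are instead independent uniform elements of $N(u)$. As $|N(u)|\ge\Delta/(4L)$, under the latter law each skeleton vertex is $(4L/T)$-free over $u$ and the others. The claim follows. In addition, each $y_i$ with $i\ge1$ is $(1/T)$-free over $u$ and all the other vertices of $P$.

\smallskip
\emph{Step 2: avoiding chords.} List the vertices of $P$ as $(y_0),x_0,\dots,x_h,y_1,\dots,y_h$, and apply Lemma~\ref{lem:extend} to each vertex from $x_1$ onwards. For $x_i$, condition on $(u,x_{i-1})$ and avoid all earlier vertices except $x_{i-1}$, with which $x_i$ never clashes. For $y_i$, condition on $(x_{i-1},x_i)$ and avoid all other earlier vertices. By Step~1, $P$ is a path with probability $\Omega(1)$.

The variable $Y=(U,x_h)$ determines both ends of $P$. The interior vertices, in the order above, form a $\lambda$-free sequence over $Y$. Take $m$ copies of $P$ that are conditionally independent given $Y$, and let $\phi$ be the resulting homomorphism from $\theta$. By Lemma~\ref{lem:glue} with $b=0$, it is an induced embedding with probability $\Omega(1)$.

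\smallskip
\emph{Step 3: counting.} For odd $\ell$, let $\omega$ be the number of $x\in N(y_0)$ with $(u,x)\in V(J)$. A value of $U$ then has probability $\omega^2/|\cD|$, and given $U$ the vertex $x_0$ is uniform among $\omega$ choices. For even $\ell$, put $\omega=1$.

Call the value of $Y$ \emph{typical} if $x_h$ has conditional probability at least $1/(L\Delta)$ given $U$ and, for odd $\ell$, also $\omega>t$. Since $x_h\in N(u)$, the first condition fails with probability at most $1/L$. The second fails with probability at most $2L/T$, by Step~1. So, with probability $\Omega(1)$, $Y$ is typical and $\phi$ is an induced embedding.

Fix a homomorphism $\psi$ from $\theta$ to $G$ and a value of $u$. Together they determine $Y$; assume that it is typical. Let $q=|N(x_0,x_1)|$ for the first of the $m$ walks prescribed by $\psi$. Given $U$, this walk has probability at most $\omega^{-1}(4L/\Delta)^hq^{-1}t^{1-h}$. Given $Y$, each of the others has probability at most $L\Delta\cdot\omega^{-1}(4L/\Delta)^ht^{-h}$. Moreover, the probability $\PP(U)$ of this value of $U$ satisfies
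\[
\PP(U)\,\omega^{-m}\le
\begin{cases}
2L/(n\Delta)&\text{if $\ell$ is even},\\
2L/(n\Delta^2t^{m-1})&\text{if $\ell$ is odd}.
\end{cases}
\]
There are at most $q$ choices for $u$, because $u\in N(x_0,x_1)$. Summing over them cancels the factor $q^{-1}$. For even $\ell$ we obtain
\[
\PP(\phi=\psi\text{ and $Y$ is typical})
\le\frac{(4L)^{m(h+1)}}{n\,\Delta^{2h+(m-2)(h-1)}\,t^{mh-1}}
\le\frac{(4L)^{m\ell}}{n\,\Delta^{2h}\,t^{(m-1)(2h-1)}},
\]
using $\Delta\ge t$. For odd $\ell$ there is an extra factor $1/(\Delta t^{m-1})$. In both cases the bound is $(4L)^{m\ell}/N_0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Lemmas~\ref{lem:long} and~\ref{lem:short} give $\Omega(N_0/L^{m\ell})$ induced embeddings, and each copy of $\theta$ accounts for $O(1)$ of them. Since $L\le L_{\ell-1}$, we have $L^{m\ell}\le M^{\kappa-1}$. The result follows for large $M$.
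\end{proof}

\section{Regularisation and Proof of the Main Theorem}\label{sec:main}

We need a variant of a lemma of Jiang and Yepremyan \cite[Lemma 3.2]{JY}. We include the short proof, which follows theirs.

\begin{lemma}\label{lem:regular}
For all integers $s\ge\kappa\ge1$ there is $K$ such that every graph $G$ with $n$ vertices and average degree $d>0$ has edge-disjoint subgraphs $G_i$, with $n_i$ vertices and average degree $d_i$, such that each $G_i$ has maximum degree at most $Kd_i$ and
\[
d_i\ge\frac d2\left(\frac{n_i}n\right)^{1/\kappa},\qquad\sum_id_i^s\ge\left(\frac d2\right)^s.
\]
\end{lemma}

\begin{proof}
Put $p=4\cdot16^s$ and $K=p^2$, and use induction on $n$. If $n<p$, then $G$ itself will do. Otherwise split $V(G)$ as evenly as possible into $V_1,\dots,V_p$, where $V_1$ consists of $\lceil n/p\rceil$ vertices of largest degree. Degrees outside $V_1$ are at most $pd$. So if at least half of the edges miss $V_1$, the spanning subgraph formed by those edges will do.

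Otherwise, partition the edges meeting $V_1$ into graphs $H_j$ on $V_1\cup V_j$ for $2\le j\le p$, giving the edges inside $V_1$ to $H_2$. Discard each $H_j$ with fewer than $e(G)/(4p)$ edges. The remaining ones have at least $e(G)/4$ edges in total, and each has at most $4n/p$ vertices. Their average degrees $d_j'$ therefore satisfy $d_j'\ge d/16$ and $\sum_jd_j'\ge pd/16$. By the choice of $p$,
\[
d_j'\ge d\left(\frac{v(H_j)}{n}\right)^{1/\kappa}\quad\text{and}\quad\sum_j(d_j')^s\ge p\left(\frac d{16}\right)^s\ge d^s.
\]
Applying the induction hypothesis to each remaining $H_j$ completes the proof.
\end{proof}

The graph that $\Gamma$ induces on $V(G_i)$ may be much denser than $G_i$. Proposition~\ref{prop:local} loses only a fixed power of this ratio, and we absorb that loss by taking $s$ large.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace $\Gamma$ by an induced subgraph of largest average degree. This does not decrease $d$ or increase $n$, so it keeps the hypotheses and only strengthens the conclusion. Now every subgraph of $\Gamma$ has average degree at most $d$.

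Put $\gamma=\min(c/2,1/(4m^2\ell))$. Then $\Gamma$ satisfies \eqref{eq:sparse} with parameters $c-\gamma$ and $t'$, for every integer $t'\ge t/\gamma$. In case (ii) we also have $c-\gamma\ge1-1/(2m^2\ell)$. Apply Lemma~\ref{lem:regular} to $\Gamma$ with $\kappa=m\ell(\ell+3)^\ell$ and $s=m\kappa$, obtaining $K$ and the graphs $G_i$. Let $M_0\ge16K$ be large enough for Proposition~\ref{prop:local} with $c-\gamma$ and $F$. Set
\[
\Delta=4Kd,\qquad M_i=\frac{M_0d}{d_i}\ge M_0,\qquad
\tau_i=\left(\frac{\Delta^\ell}{M_i^\kappa n_i}\right)^{1/(\ell-1)},\qquad t_i=\lfloor\tau_i\rfloor.
\]
Lemma~\ref{lem:regular} gives $M_i^\kappa n_i\le(2M_0)^\kappa n$, while $d^\ell\ge C^\ell t^{\ell-1}n$. So for large $C$ we have $t_i\ge\tau_i/2\ge t/\gamma$.

At most $n_i/(4K)$ vertices have degree greater than $\Delta$ in $\Gamma[V(G_i)]$. Delete them from both $G_i$ and $\Gamma[V(G_i)]$. This removes at most $n_id_i/4$ edges of $G_i$ and leaves at least $n_id_i/4\ge n_i\Delta/M_i$. Proposition~\ref{prop:local} now applies with $n_i$, $t_i$ and $M_i$. The number of copies of $\theta_{\ell,m}$ in $G_i$ that are induced in $\Gamma$ is therefore at least
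\[
M_i^{-\kappa}n_i\Delta^\ell(\tau_i/2)^{(m-1)(\ell-1)}
=\Omega\!\left(M_i^{-m\kappa}\Delta^{m\ell}n_i^{2-m}\right)
=\Omega\!\left((d_i/d)^s\,d^{m\ell}n^{2-m}\right).
\]
No copy lies in two of the $G_i$, and $\sum_i(d_i/d)^s\ge2^{-s}$. Adding these bounds proves the theorem.
\end{proof}

\section{Concluding Remarks}

Problem~\ref{prob} now has a positive answer for every $c$ in every proper hereditary class, and for all hosts when $c\ge1-1/(16\ell)$. We have not resolved it for small $c$ and hosts with no forbidden induced subgraph.

Assumptions (i) and (ii) were used at a single point, namely for the pairs $Q_a(i),Q_{a'}(i)$ in Step~3 of Lemma~\ref{lem:long}. All other chords were avoided for arbitrary $c$ and arbitrary hosts. However, Lemma~\ref{lem:glue} is false without its hereditary assumption. Let $\Gamma$ be the disjoint union of a random graph $G(N,1/2)$ and its complement, and let $R_1,R_2$ be the two copies of a uniformly random vertex. With high probability $\Gamma$ is $(1/3,O(\log N))$-sparse, yet any two samples clash in one of the two coordinates. A full solution along these lines would have to choose the return paths so that different levels are not complementary in this way. Conversely, a counterexample would have to build such a correlation into its critical paths.

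\end{document}
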